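# Independent Tracy–Widom laws for flag means, and error control in identifying partially-joint structures

Claude

*Autonomous unpublished manuscript*

## Abstract

To split multi-source data into joint, partially-joint and individual parts, one must decide for every subset of the data blocks whether their score subspaces are closer to a common direction than chance allows. The closest direction is the flag mean, and its closeness is the largest eigenvalue of a sum of projections. We derive the joint limit law of these eigenvalues over all subsets, for any fixed number of blocks with ranks proportional to the sample size. The limits are independent Tracy–Widom variables, even for nested subsets. This holds for Gaussian blocks with arbitrary covariances, and for the row spaces of non-Gaussian blocks with vanishing third moments. When Gaussian blocks share scores, an explicit matrix determines how many eigenvalues leave the bulk, and the next eigenvalues keep the same joint limit. We obtain simultaneous confidence bounds for the numbers of shared scores. We also obtain an estimator of the partially-joint structure that needs no ordering of the subsets and, above an explicit signal strength, is correct with limiting probability exactly $1-\alpha$.

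## 1. Introduction

Many studies, notably in multi-omics, record several blocks of variables $X_k\in\mathbb R^{p_k\times n}$, $k=1,\dots,K$, on the same $n$ subjects. An integrative decomposition asks which latent scores drive which blocks. Lock et al. (2013) and Feng et al. (2018) separate the scores common to all blocks from individual ones. Gaynanova and Li (2019), Choi and Jung (2022) and Prothero et al. (2024) allow a score to be shared by any *index-set* $S\subset\{1,\dots,K\}$.

The geometric approach reduces $X_k$ to a score subspace of $\mathbb R^n$, with projection matrix $P_k$, and examines
$$H_S=\sum_{k\in S}P_k .$$
The leading eigenvector of $H_S$ is the flag mean of the subspaces (Draper et al., 2014). Its eigenvalue is the MAXVAR criterion of generalized canonical correlation analysis (Kettenring, 1971).

Unrelated subspaces of appreciable dimension are always fairly close to some common direction, so a threshold is needed. Choi and Jung (2022) tune an angle threshold by data splitting, and Feng et al. (2018) simulate the largest eigenvalue for random subspaces. To attach an exact error probability to a reported structure, one needs the law of the eigenvalues of $H_S$ jointly over all index-sets, and in the presence of the scores that really are shared.

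In this paper we find that law when the ranks are proportional to $n$. For independent blocks, the standardized largest eigenvalues of the matrices $H_S$ converge to *independent* Tracy–Widom variables (Theorem 1). Thus $K$ random subspaces produce up to $2^K-K-1$ independent limits. With shared scores, the same joint law governs the first eigenvalues that do not separate from the bulk (Theorem 2). Counting the separated eigenvalues then identifies the partially-joint structure at a prescribed error level (Corollary 1).

For two blocks, the Tracy–Widom limit is due to Johnstone (2008), with non-Gaussian extensions by Han et al. (2018) and Yang (2022). The effect of shared scores on two blocks was found by Bao et al. (2019). For more blocks, Bao et al. (2024) obtained the limiting spectrum of $H_S$ and central limit theorems for its linear statistics. Edge results for sums of randomly rotated matrices require summands with limiting densities (Ji and Park, 2025), which excludes projections, or complex entries and many summands (Ahn, 2022). For projections of rank $n/2$, Ahn's method needs about 68 summands, and he expects three to suffice. Theorem 1 proves the real counterpart of this expectation for the largest eigenvalue.

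In multi-source analysis, Sergazinov et al. (2024) use the location of the two-block edge. Kim and Jung (2026) test the opposite null hypothesis, exact alignment, at fixed ranks under white noise. Asymptotic independence of the spectra of correlated matrices is known for Wigner-type models (Bao et al., 2025; Kolupaiev, 2025). We know of no earlier joint limit over index-sets.

Section 2 describes the model, Section 3 the estimator, and Section 4 the main results. All proofs are in the supplementary material. Their main external input is the edge theorem of Fan and Johnstone (2022) for indefinite Wishart matrices.

## 2. Statistical framework

### 2.1. Partially-joint scores

Let $S_1,\dots,S_{m_0}$ be index-sets of size at least two, with repetitions allowed. We consider
$$X_k=\sum_{j:\,k\in S_j}u_{kj}w_j^T+N_k,\qquad k=1,\dots,K. \tag{1}$$
The scores $w_j\sim N(0,I_n)$ are independent, and the loadings $u_{kj}\in\mathbb R^{p_k}$ are arbitrary deterministic vectors.

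The matrix $N_k$ contains both the individual variation and the noise of block $k$. The $N_k$ are independent of each other and of the scores. Each has a density, and $N_kO$ has the law of $N_k$ for every orthogonal $O$. For example, $N_k$ may have independent $N(0,\Sigma_k)$ columns with any unknown $\Sigma_k\succ0$.

The *partially-joint structure* $\mathfrak S$ is the list of ranks $r(S)=\#\{j:S_j=S\}$, $|S|\ge2$. We also write
$$m_S=\#\{j:|S_j\cap S|\ge2\}$$
for the number of scores *shared within* $S$.

Let $V_k$ be the span of the leading $r_k\le p_k$ right singular vectors of $X_k$, and let $P_k$ be the projection onto it. Throughout, $K$ and the sets $S_j$ are fixed, the $r_k$ are non-random, and
$$\gamma_k=r_k/n\to\bar\gamma_k\in(0,1).$$
We allow fixed weights $a_k>0$, and from now on put $H_S=\sum_{k\in S}a_kP_k$. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$.

### 2.2. The edge of the flag-mean spectrum

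If $\sum_{k\in S}(1-\gamma_k)<1$, the subspaces in $S$ must intersect, and $\lambda_1(H_S)=\sum_{k\in S}a_k$ is not random. We therefore work with the family
$$\mathcal S=\Big\{S:\sum_{k\in S}(1-\bar\gamma_k)>1\Big\}.$$

For $g>0$, let $\theta_k(g)\in(\gamma_k,1)$ solve $\theta-\gamma_k=a_kg\,\theta(1-\theta)$, and put
$$b_k(g)=\frac{\theta_k(g)-\gamma_k}{\sqrt{\gamma_k(1-\gamma_k)}},\qquad z_S(g)=\frac1g+\sum_{k\in S}a_k\theta_k(g).$$
Differentiation gives
$$g^2z_S'(g)=\sum_{k\in S}\frac{b_k(g)^2}{1+b_k(g)^2}-1. \tag{2}$$
The $k$th term increases from $0$ to $1-\gamma_k$, with positive derivative. Hence, for $S\in\mathcal S$ and large $n$, the function $z_S$ has a unique, nondegenerate minimizer $g_S$.

**Definition 1.** For $S\in\mathcal S$, the *edge*, the *scale* and the *standardized eigenvalues* are
$$e_S=z_S(g_S),\qquad \sigma_S=\{z_S''(g_S)/2\}^{1/3},\qquad \xi_{S,i}=n^{2/3}\,\frac{\lambda_i(H_S)-e_S}{\sigma_S}.$$

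The constants $e_S$ and $\sigma_S$ depend only on $n$, the ranks and the weights.

**Example 2.1.** Let $a_k=1$, $\gamma_k=\gamma$ and $|S|=s$. Then $b_k(g_S)=(s-1)^{-1/2}$. With $d=\sqrt{\gamma(1-\gamma)/(s-1)}$,
$$e_S=\big(\sqrt{1-\gamma}+\sqrt{(s-1)\gamma}\big)^2,\qquad \sigma_S^3=\frac{(s-1)\{1-2\gamma+(s-2)d\}^4}{s^2d}.$$
For independent blocks, the squared cosine between the flag mean and each subspace is $e_S/s+o_P(1)$. At $\gamma=0.1$, this chance angle is about $27^\circ$ for two blocks and $36^\circ$ for three. A single angle threshold therefore means different things for different index-sets.

## 3. Estimation

### 3.1. Counting shared scores

Let $F_1$ be the Tracy–Widom distribution function of the Gaussian orthogonal ensemble. Given $\alpha\in(0,1)$, choose $q$ so that $F_1(q)^{|\mathcal S|}=1-\alpha$, and put
$$\hat m_S=\#\{i:\xi_{S,i}>q\},\qquad S\in\mathcal S. \tag{3}$$

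### 3.2. From counts to the partially-joint structure

**Lemma 3.1.** *The ranks $r(S)$ and the counts $m_S$, $|S|\ge2$, are related by an invertible linear map, and*
$$r(S)=\sum_{U\supset S}\frac{(-1)^{|U|-|S|}}{|U|-1}\sum_{J\subset U,\ |J|\ge2}(-1)^{|J|}m_J. \tag{4}$$

Suppose that $\bar\gamma_k+\bar\gamma_l<1$ for all $k\ne l$, so that $\mathcal S$ contains every index-set of size at least two. The estimator is then as follows.

> **Algorithm 1.**
> 1. For each $S\in\mathcal S$, compute $e_S$, $\sigma_S$ and the leading eigenvalues of $H_S$.
> 2. Compute the counts $\hat m_S$ in (3).
> 3. Substitute them into (4), and return the resulting ranks as $\widehat{\mathfrak S}$.

No subspace is deflated, so the order in which index-sets are visited has no effect.

**Example 3.1.** For $K=3$, formula (4) gives $r(\{1,2,3\})=(m_{12}+m_{13}+m_{23}-m_{123})/2$. A fully joint structure of rank two and a circular structure with rank two on each pair have the same pairwise counts. Only the three-block spectrum separates them, through $m_{123}=2$ against $m_{123}=6$.

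## 4. Theory

We begin with independent blocks, under either of two conditions.

- **(N1)** The $P_k$ are independent, uniformly distributed projections of ranks $r_k$. This holds in model (1) with $m_0=0$.
- **(N2)** We have $r_k=p_k$ and $X_k=\Sigma_k^{1/2}\Xi_k^T$ with $\Sigma_k\succ0$. All entries of $\Xi_1,\dots,\Xi_K$ are independent, with mean $0$, variance $1$, third moment $0$, and uniformly bounded moments of each order.

**Theorem 1.** *Under (N1) or (N2), for all real numbers $x_S$,*
$$\Pr\big(\xi_{S,1}\le x_S\ \text{for all }S\in\mathcal S\big)\longrightarrow\prod_{S\in\mathcal S}F_1(x_S).$$

Now return to model (1). Let $W_S\in\mathbb R^{n\times m_S}$ be an orthonormal basis of the span of the scores shared within $S$. Define
$$B_k=\frac{W_S^TP_kW_S-\gamma_kI}{\sqrt{\gamma_k(1-\gamma_k)}},\qquad M_S(g)=\sum_{k\in S}b_k(g)B_k\{I+b_k(g)B_k\}^{-1},$$
and write $M_S=M_S(g_S)$. The matrix $B_k$ measures how much better than chance block $k$ captures these scores. The $B_k$ need not commute.

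**Theorem 2.** *In model (1) there are random variables $\xi_S^*$, $S\in\mathcal S$, which converge jointly in law to independent $F_1$ variables and have the following properties.*

*(a) For arbitrary loadings, $\xi_{S,m_S+1}\le\xi^*_S+o_P(1)$.*

*(b) Fix $S\in\mathcal S$, an integer $\ell\ge0$ and $\delta>0$. Suppose that, with probability tending to one, $M_S$ has $\ell$ eigenvalues above $1+\delta$ and all others below $1-\delta$. Then there is $\delta'>0$ such that the first $\ell$ eigenvalues of $H_S$ exceed $e_S+\delta'$ with probability tending to one, and*
$$\xi_{S,\ell+1}=\xi_S^*+o_P(1).$$

**Corollary 1.** *In model (1), for arbitrary loadings,*
$$\liminf_{n\to\infty}\Pr(\hat m_S\le m_S\ \text{for all }S\in\mathcal S)\ge1-\alpha .$$
*Suppose also that $\bar\gamma_k+\bar\gamma_l<1$ for all $k\neq l$, and that for some $\delta>0$ every $M_S\succeq(1+\delta)I$ with probability tending to one. Then*
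$$\Pr(\widehat{\mathfrak S}=\mathfrak S)\longrightarrow1-\alpha .$$
*If $q$ is replaced by $q_n\to\infty$ with $q_n=o(n^{2/3})$, this probability tends to one.*

**Example 4.1.** Let $a_k=1$ and $\gamma_k=\gamma<1/K$. Suppose that, with probability tending to one, $\|P_kw\|^2\ge t$ for every $k$ and every unit vector $w$ in the span of the scores entering block $k$. The condition on $M_S$ in Corollary 1 holds whenever
$$t>\gamma+\sqrt{(K-1)\gamma(1-\gamma)}.$$
For $K=3$ and $\gamma=0.1$, each subspace may miss its scores by $43^\circ$. In particular, the score subspaces need not be estimated consistently.

**Remark 1.** The results do not cover growing $K$, a growing number of shared scores, or ranks of smaller order than $n$. Theorem 2 uses the rotation invariance of $N_k$. We do not claim that the counts (3) have optimal power.

---

# Supplementary material

## A. Proofs

### A.1. Preliminary facts

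Constants $c,C>0$ do not depend on $n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$.

**(F1)** Under (N1), write $P_k=O_kP_k^0O_k^T$ with $O_k$ independent and Haar distributed on $SO(n)$. A function of the $O_k$ that is $L$-Lipschitz in the Frobenius norm deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2/L^2}$ (Meckes, 2019, Theorem 5.17).

**(F2)** Let $z>\lambda_1(A)$. By Sylvester's law of inertia, $A+UU^T$ has as many eigenvalues above $z$ as $U^T(z-A)^{-1}U$ has above $1$. Also, $A+UU^T\prec zI$ if and only if $U^T(z-A)^{-1}U\prec I$.

**(F3)** If $\zeta_n\le\zeta_n'$ and both converge to the same law, then $\zeta_n'-\zeta_n\to0$ in probability. Indeed, both are tight, and $\arctan\zeta_n'-\arctan\zeta_n$ is nonnegative with mean tending to zero.

**(F4)** (Fan and Johnstone, 2022, Proposition 2.1 and Theorems 2.7–2.9.) Let $X$ be $n\times r$ with independent $N(0,1/r)$ entries, where $r/n$ has a limit in $(0,1)$. Let $D$ be deterministic and symmetric, with eigenvalues $|d_i|\le C$, and put
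$$Z(s)=\frac1s+\frac1r\sum_{i=1}^n\frac{d_i}{1-sd_i}.$$
Suppose $s_n\in[c,C]$ satisfies $Z'(s_n)=0$, $Z''(s_n)\ge c$, $\min_i(1-s_nd_i)\ge c$ and $Z(s_n)\to0$. Then
$$r^{2/3}\{Z''(s_n)/2\}^{-1/3}\{\lambda_1(X^TDX)-Z(s_n)\}$$
converges in law to $F_1$. Moreover, for each $\varepsilon>0$, $\lambda_1(X^TDX)\le Z(s_n)+n^{-2/3+\varepsilon}$ w.o.p.

In their notation $Z(s)=z_0(-s)$, and the hypotheses say that $Z(s_n)$ is a regular right edge. It is the rightmost edge because $s^2Z'(s)$ increases on $(0,s_n]$. The only possible atom of their spectral law is at $0=Z(s_n)+o(1)$, so their extremal eigenvalue is $\lambda_1$ w.o.p.

We also need some deterministic estimates. The function $\psi_k(\theta)=(\theta-\gamma_k)/\{\theta(1-\theta)\}$ satisfies $\psi_k(\theta_k(g))=a_kg$ and
$$\psi_k'(\theta)=\frac{(\theta-\gamma_k)^2+\gamma_k(1-\gamma_k)}{\theta^2(1-\theta)^2}.$$
This gives (2), and also $0\le\partial\theta_k/\partial\gamma_k\le1/\{4\gamma_k(1-\gamma_k)\}$.

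For any nonempty $J$, let $e_J=\inf z_J$, and let $g_J\in(0,\infty]$ be the minimizer. The last bound shows that $e_J$ is locally Lipschitz in the $\gamma_k$. Let $G_J:(e_J,\infty)\to(0,g_J)$ be the inverse of $z_J$. Integrating (2) from $g$ to $g_J$ gives $z_J(g)-e_J\le g|z_J'(g)|\le|z_J'(g)|^{1/2}$. Hence
$$|G_J'(z)|\le(z-e_J)^{-2}. \tag{5}$$

### A.2. A single index-set under (N1)

The first lemma is a quantitative form of the invariance argument of Pastur and Vasilchuk (2000).

**Lemma A.1.** *Suppose $\lambda_1(H_J)\le e_J+o_P(1)$, and fix $\delta,C_0>0$. Then w.o.p. $\lambda_1(H_J)<e_J+\delta/2$, and for all $z\in[e_J+\delta,C_0]$ and $k\in J$, with $g=G_J(z)$,*
$$|n^{-1}\operatorname{tr}(z-H_J)^{-1}-g|\le n^{-3/4},\qquad |n^{-1}\operatorname{tr}P_k(z-H_J)^{-1}-g\,\theta_k(g)|\le n^{-3/4}.$$

*Proof.* By (F1), the event $\lambda_1(H_J)<e_J+\delta/2$ fails with probability at most $Ce^{-cn}$. Put $R=f(H_J)$, where $f(x)=1/\{z-\min(x,e_J+\delta/2)\}$. On that event $R$ is the resolvent. Since $f$ is Lipschitz, the variables
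$$u=n^{-1}\operatorname{tr}R,\qquad y_k=n^{-1}\operatorname{tr}P_kR$$
are $Cn^{-1/2}$-Lipschitz. By (F1), their fluctuations are sub-Gaussian of order $1/n$.

Fix $k$ and let $A=H_J-a_kP_k$. For $\Omega_{ij}=e_ie_j^T-e_je_i^T$, conjugating $A$ by $e^{t\Omega_{ij}}$ preserves the law of $(A,P_k)$. Differentiate $\mathbb E(RP_k)_{ij}$ at $t=0$ and sum over $i,j$, using
$$\sum_{i,j}(M\Omega_{ij}N)_{ij}=\operatorname{tr}M\operatorname{tr}N-\operatorname{tr}MN^T.$$
The result is
$$\mathbb E\{\operatorname{tr}R\operatorname{tr}(ARP_k)-\operatorname{tr}(RA)\operatorname{tr}(RP_k)\}=O(n).$$
On the event above, $AR=(z-a_kP_k)R-I$. Substituting this and replacing $u,y_k$ by their means $\bar u,\bar y_k$ gives
$$\bar y_k(1+a_k\bar y_k-a_k\bar u)=\gamma_k\bar u+O(1/n).$$
Here $\bar u\in[c,C]$ and $\bar y_k\ge0$. Without the error term, this quadratic in $\bar y_k$ has the root $\bar u\theta_k(\bar u)$ and a second root below $-c$. Hence $\bar y_k=\bar u\theta_k(\bar u)+O(1/n)$.

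The trace of $(z-H_J)R=I$ now yields $z=z_J(\bar u)+O(1/n)$, uniformly in $z$. In particular $\bar u\neq g_J$. Enlarging $C_0$ if necessary, we have $\bar u<g_J$ at $z=C_0$, and so everywhere by continuity. By (5), $\bar u=G_J(z)+O(1/n)$. Concentration on a grid of mesh $1/n$ completes the proof. ∎

Fix $S\in\mathcal S$ and $k\in S$, and put $J=S\setminus\{k\}$ and $\omega=z_J(g_S)$. By (2), $z_J'(g_S)\le-c$. Hence $g_J-g_S\ge c$ and $\omega-e_J\ge c$. For a small fixed $\delta>0$, call a symmetric matrix $A$ *admissible* if
$$0\preceq A\preceq(\omega-2\delta)I,\qquad \sup_{|z-\omega|\le\delta}|n^{-1}\operatorname{tr}(z-A)^{-1}-G_J(z)|\le2n^{-3/4}.$$
By interlacing, a rank-one perturbation that preserves the first condition changes this normalized trace by $O(1/n)$.

**Proposition A.1.** *Uniformly over deterministic admissible $A$, the law of $n^{2/3}\{\lambda_1(A+a_kP_k)-e_S\}/\sigma_S$ tends to $F_1$. For each $\varepsilon>0$, also $\lambda_1(A+a_kP_k)<e_S+n^{-2/3+\varepsilon}$ w.o.p.*

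*Proof.* It suffices to treat an arbitrary sequence of admissible matrices. Drop the subscript $k$, and write $P=X(X^TX)^{-1}X^T$ with $X$ as in (F4). Let $|\lambda-e_S|\le n^{-1/2}$. Since $e_S>\omega$, fact (F2) gives
$$\lambda_1(A+aP)<\lambda\iff\lambda_1(X^TDX)<0,\qquad D=a(\lambda-A)^{-1}-I. \tag{6}$$

Put $\theta=s/(1+s)$. If $\mu_i$ are the eigenvalues of $A$, then
$$1-sd_i=(1+s)\frac{\lambda-a\theta-\mu_i}{\lambda-\mu_i}. \tag{7}$$
With $G(z)=n^{-1}\operatorname{tr}(z-A)^{-1}$, substitution into (F4) gives
$$Z(s)=\frac{(1-\theta)^2}{\gamma}F(\theta,\lambda),\qquad F(\theta,\lambda)=aG(\lambda-a\theta)-\psi(\theta).$$

First replace $G$ by $G_J$. Let $\theta_*=\theta_k(g_S)$, $s_*=\theta_*/(1-\theta_*)$ and $h=\psi'(\theta_*)/a$, and note that $e_S-a\theta_*=\omega$. Near $(\theta_*,e_S)$, the function $F$ vanishes along the curve $\lambda=z_S(\psi(\theta)/a)$. Since $z_S'(g_S)=0$, we have $z_J'(g_S)=-a/h$, so $\partial_\lambda F=-h$ at this point. Differentiating twice along the curve gives $\partial_\theta F=0$ and $\partial^2_\theta F=2\sigma_S^3h^3$ there. With $\nu=(1-\theta_*)^2h/\gamma$, it follows that at $(s_*,e_S)$
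$$Z=\partial_sZ=0,\qquad\partial_\lambda Z=-\nu,\qquad\partial_s^2Z=2\sigma_S^3\gamma^2\nu^3 .$$

Restoring $G$ changes $Z$ by $O(n^{-3/4})$ on a fixed neighborhood of $s_*$. Third derivatives are bounded there, so $Z''$ changes by $o(1)$. Hence $Z$ has a local minimizer $s_n=s_*+o(1)$ with
$$Z(s_n)=-\nu(\lambda-e_S)+O(n^{-3/4}),\qquad r^{-2/3}\{Z''(s_n)/2\}^{1/3}=(1+o(1))\,\nu\sigma_Sn^{-2/3}.$$
By (7) and admissibility, $1-s_nd_i\ge c$. Thus (F4) applies. Taking $\lambda=e_S+x\sigma_Sn^{-2/3}$ in (6) gives the first claim. Taking $\lambda=e_S+n^{-2/3+\varepsilon}$, with $\varepsilon$ small, gives the second. ∎

**Lemma A.2.** *For $S\in\mathcal S$, the law of $\xi_{S,1}$ tends to $F_1$. Lemma A.1 applies to every nonempty $J$.*

*Proof.* If $J\notin\mathcal S$, the limit of $z_J$ is decreasing, so $e_J\to\sum_{k\in J}a_k\ge\lambda_1(H_J)$ and Lemma A.1 applies. For $S\in\mathcal S$, use induction on $|S|$. Lemma A.1 makes $H_{S\setminus\{k\}}$ admissible w.o.p. Condition on it and apply Proposition A.1. This also verifies the hypothesis of Lemma A.1 for $S$. ∎

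The next two lemmas use the stability of Proposition A.1 under rank-one perturbations.

**Lemma A.3.** *Let $S\in\mathcal S$ and $k\in S$, and let $v$ be a unit leading eigenvector of $H_S$. Let $x$ be a random vector with $\|x\|\le1$, such that $P_k$ is independent of the pair $(x,H_{S\setminus\{k\}})$. Then $\mathbb E(v^Tx)^2\le Cn^{-1/2}$.*

*Proof.* For small $\delta$, both $A=H_{S\setminus\{k\}}$ and $A+\delta xx^T$ are admissible w.o.p. The variational formula for $\lambda_1$ gives
$$\delta(v^Tx)^2\le\lambda_1(H_S+\delta xx^T)-\lambda_1(H_S).$$
Given such a pair $(A,x)$, both eigenvalues have median $e_S+O(n^{-2/3})$ by Proposition A.1. By (F1), their conditional means are within $Cn^{-1/2}$ of their medians. ∎

**Lemma A.4.** *Let $S\in\mathcal S$, $\varepsilon>0$ and $z_0=\lambda_1(H_S)+\varepsilon n^{-2/3}$. Then $n^{-1}\operatorname{tr}(z_0-H_S)^{-1}\le g_S+o_P(1)$.*

*Proof.* Let $J=S\setminus\{k\}$. Fix $\lim g_S<g''<g'$, with $g'$ close enough to $\lim g_S$ that $g'<g_J-c$. Let $x$ be an independent uniform unit vector.

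By Lemma A.1, $x^T\{z_J(g'')-H_J\}^{-1}x\to g''$ in probability. By (F2), with probability tending to one,
$$H_J+xx^T/g'\prec z_J(g'')I\preceq(\omega-c)I.$$
This matrix is then admissible for small $\delta$. Proposition A.1 and (F3) give $\lambda_1(H_S+xx^T/g')=\lambda_1(H_S)+o_P(n^{-2/3})$. By (F2) again, $x^TRx<g'$ with probability tending to one, where $R=(z_0-H_S)^{-1}$.

Given $H_S$, the variable $x^TRx$ has mean $u=n^{-1}\operatorname{tr}R$ and variance at most $2n^{-2}\operatorname{tr}R^2\le2\varepsilon^{-1}n^{-1/3}u$. Chebyshev's inequality gives $u\le g'+o_P(1)$. Finally, let $g'$ decrease to $\lim g_S$. ∎

### A.3. Proof of Theorem 1 under (N1)

We use the semigroup formula for covariances, as in Chatterjee (2014). Take distinct members of $\mathcal S$, and let $S$ be one of largest size. Let $F=f(\xi_{S,1})$, and let $\tilde F=\prod_{S'}f_{S'}(\xi_{S',1})$ be a product over the other chosen sets, where $f$ and the $f_{S'}$ are smooth and bounded with bounded derivatives. By Lemma A.2 and induction on the number of sets, it suffices to prove $\operatorname{Cov}(F,\tilde F)\to0$.

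Let $\{\Omega_j\}$ be an orthonormal basis of the antisymmetric matrices, and let $D_{kj}$ differentiate along $O_k\mapsto e^{t\Omega_j}O_k$. Let $O^t$ be the stationary diffusion on $SO(n)^K$ with generator $\sum_{k,j}D_{kj}^2$. Its $K$ components are independent, its semigroup commutes with each $D_{kj}$, and its spectral gap is at least $cn$. Integration by parts gives
$$\operatorname{Cov}(F,\tilde F)=\int_0^{t_0}\sum_{k,j}\mathbb E\{D_{kj}F(O^0)\,D_{kj}\tilde F(O^t)\}\,dt+O(e^{-cnt_0}). \tag{8}$$

Let $v$ be a leading eigenvector of $H_S$ at time $0$. Almost everywhere, $D_{kj}\lambda_1(H_S)=a_k\operatorname{tr}(\Omega_j[P_k,vv^T])$ for $k\in S$, and it is zero for $k\notin S$. Let $v'$ be a leading eigenvector of $H_{S'}$ at time $t$, and let $P_k'$ be the projections at that time. Summing over $j$, we bound the integrand of (8) by
$$Cn^{4/3}\sum_{S'}\sum_{k\in S\cap S'}\mathbb E\,\big|(v^TP_kP_k'v')(v^Tv')-(v^TP_kv')(v^TP_k'v')\big|.$$

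For each $S'$ there is a block $l\in S\setminus S'$. The four vectors $v'$, $P_kv'$, $P_k'v'$ and $P_kP_k'v'$ depend only on the paths of blocks other than $l$. Lemma A.3, applied with block $l$, and the Cauchy–Schwarz inequality bound each expectation by $Cn^{-1/2}$. Taking $t_0=n^{-9/10}$ gives $\operatorname{Cov}(F,\tilde F)=O(n^{-1/15})$. ∎

### A.4. Proof of Theorem 1 under (N2)

We compare with Gaussian entries, for which (N1) holds. The interpolation and the induction over scales follow ideas of Knowles and Yin (2017), with one-sided matrix inequalities in place of a local law.

Divide the entries of the $\Xi_k$ by $\sqrt n$. For $t\in[0,1]$, let each entry independently have its given law with probability $t$, and the law $N(0,1/n)$ otherwise. Fix a small $\varepsilon>0$. In exponents $C\varepsilon$ below, $C$ is an absolute constant. Uniformly in $t$, w.o.p. all entries are at most $n^{-1/2+\varepsilon}$ in size, and the singular values of each $\Xi_k$ lie in $[c,C]$ (Fan and Johnstone, 2022, Theorem 2.7, with $T=I$).

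Fix $S\in\mathcal S$ and $\lambda=e_S+x_S\sigma_Sn^{-2/3}$. Let $\Xi_S$ be the concatenation of the $\Xi_k$, $k\in S$, and put
$$\Gamma=\operatorname{diag}\big((\Xi_k^T\Xi_k/a_k)^{1/2}\big)_{k\in S},\qquad Q=\Xi_S^T\Xi_S-\lambda\Gamma^2=\Gamma(\tilde H-\lambda)\Gamma .$$
The matrix $\tilde H$ has the same nonzero eigenvalues as $H_S$. Hence, w.o.p., $\lambda_1(Q)$ and $\lambda_1(H_S)-\lambda$ have the same sign and comparable sizes.

Let $x_{il}$ be the $i$th row of $\Xi_S$, written as a column, with the entries outside block $l$ set to zero. Let $\mathcal V$ consist of all the $x_{il}$ and all coordinate vectors $e_j$. We say that $\mathcal P(\kappa,\delta)$ holds if, w.o.p. and uniformly in $t$,
$$Q+\delta vv^T\preceq\kappa I\quad\text{for every }v\in\mathcal V. \tag{9}$$

*Step 1: at $t=0$, (9) holds w.o.p. with $\kappa=\kappa_0:=n^{-2/3+\varepsilon}$ and $\delta=n^{-\varepsilon}$.*

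Put $z=e_S+n^{-2/3+\varepsilon/2}$. By Lemma A.1 and Proposition A.1, w.o.p. $H_S+c\,e_ie_i^T\prec zI$ for all $i$. By (F2), $\operatorname{tr}(z-H_S)^{-1}\le Cn$. Since $\kappa_0-Q\succeq\Gamma(z-\tilde H)\Gamma$, also $\operatorname{tr}(\kappa_0-Q)^{-1}\le Cn$.

The Gaussian law is invariant under $\Xi_k\mapsto O\Xi_kO_k$ for orthogonal $O,O_k$. In $v^T(\kappa_0-Q)^{-1}v$ we may therefore replace $e_j$ by an independent uniform unit vector in its block, and $x_{il}$ by $\Xi_l^Tu$ with $u$ an independent uniform unit vector. A nonnegative quadratic form in such a vector is w.o.p. at most $n^{\varepsilon/2}$ times its mean. Hence $v^T(\kappa_0-Q)^{-1}v<n^\varepsilon$ w.o.p., and (F2) proves the claim.

*Step 2: derivative bounds.*

Assume $\mathcal P(\kappa,2\delta)$ with $cn^{-\varepsilon}\le\delta\le n^{-\varepsilon}$. Let $Q^\circ$ be $Q$ or $Q+\delta v_0v_0^T$ for a fixed label $v_0\in\mathcal V$. Let $N\ge1$, and let $\beta\le n^{2/3+\varepsilon}$ satisfy $n^{2\varepsilon}\le\beta\kappa\le n^{4\varepsilon}$. Define
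$$\Phi=\operatorname{tr}e^{\beta Q^\circ},\qquad\Psi=\Phi/(N+\Phi).$$
Change the $(i,j)$ entry of $\Xi_S$ by $h$, where $|h|\le2n^{-1/2+\varepsilon}$, and let $\partial_{ij}$ differentiate in $h$. We claim that, w.o.p. and for $1\le d\le4$,
$$\sup_h|\partial_{ij}^d\Psi|\le n^{C\varepsilon},\qquad\sum_{i,j}\sup_h|\partial_{ij}^d\Psi|\le n^{1+C\varepsilon}\beta\,\Psi+\text{negl.} \tag{10}$$
Here the right side is evaluated at $h=0$, and "negl." is a term smaller than every power of $n$.

Put $V=V_{ij}=e_je_j^T+\sum_lx_{il}x_{il}^T$, evaluated at $h=0$. Then $Q^\circ(h)=Q^\circ+hQ_1+h^2Q_2$, where $Q_1$ and $Q_2$ are bounded linear combinations of outer products of the vectors appearing in $V$. Averaging inequalities (9) gives $Q^\circ+c\delta V\preceq\kappa I$. Since $|h|=o(\delta)$, the same holds for $Q^\circ(h)$ with a smaller $c$.

Let $(\mu_a,y_a)$ be the eigenpairs of $Q^\circ(h)$, and let $\rho_a=y_a^TVy_a$. Then $\mu_a\le\kappa$, and (F2) gives $\sum_a\rho_a/(2\kappa-\mu_a)\le Cn^\varepsilon$. If $\mu_a\ge-\kappa$, then $2\kappa-\mu_b\le3\kappa+\mu_a-\mu_b$, and so
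$$\sum_{b:\,\mu_b\le\mu_a}\rho_b\min\{\beta,(\mu_a-\mu_b)^{-1}\}\le Cn^{5\varepsilon}. \tag{11}$$

By Duhamel's formula, $\partial_{ij}^d\Phi$ is a finite linear combination of terms
$$\beta\int_{s_1+\dots+s_e=\beta,\ s_l\ge0}\operatorname{tr}\big(A_1e^{s_1Q^\circ(h)}\cdots A_ee^{s_eQ^\circ(h)}\big),\qquad e\le d,$$
where each $A_l$ is a derivative of $Q^\circ(h)$ and satisfies $|y_a^TA_ly_b|\le C\sqrt{\rho_a\rho_b}$.

Expand the trace in the eigenbasis, and let $\mu_a$ be the largest eigenvalue occurring in a term. The integral of the exponentials is at most $e^{\beta\mu_a}$ times the product of $\min\{\beta,(\mu_a-\mu_b)^{-1}\}$ over the other indices $b$. Terms with $\mu_a<-\kappa$ are negligible, and (11) bounds the rest. With $\Theta=\operatorname{tr}(Ve^{\beta Q^\circ(h)})$, this gives, up to negligible terms,
$$|\partial_{ij}^d\Phi|\le n^{C\varepsilon}\beta\Theta,\qquad|\partial_{ij}\Theta|\le n^{C\varepsilon}\Theta,\qquad\beta\Theta\le n^{C\varepsilon}\Phi .$$
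The second bound follows from the same expansion, and the third from the term $b=a$ in (11).

By Gronwall's inequality, $\Theta$ and $N+\Phi$ change by bounded factors over the range of $h$, up to negligible terms. The chain rule then gives
$$\sup_h|\partial^d_{ij}\Psi|\le n^{C\varepsilon}\beta\,\frac{\operatorname{tr}(V_{ij}e^{\beta Q^\circ})}{N+\Phi}+\text{negl.}$$
Since $\beta\Theta\le n^{C\varepsilon}\Phi+\text{negl.}$ and $\sum_{i,j}V_{ij}\preceq CnI$, this proves (10).

*Step 3: interpolation.*

The derivative of $\mathbb E\Psi$ in $t$ is a sum over entries. Each summand is the difference of the expectations obtained by redrawing that entry from its two laws. Expand about the value $0$ of the entry. Terms of order at most three cancel, because the first three moments agree. The fourth moments are $O(n^{-2})$.

Exceptional events contribute negligibly, because the derivatives of $\Psi$ are always bounded by a polynomial in $n$ and the entries. Thus (10) gives
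$$\Big|\frac{d}{dt}\mathbb E\Psi\Big|\le n^{-1/3+C\varepsilon}\,\mathbb E\Psi+\text{negl.} \tag{12}$$

*Step 4: induction over scales.*

The property $\mathcal P(C,n^{-\varepsilon})$ holds for large $C$. Suppose $\mathcal P(\kappa,2\delta)$ holds with $\kappa\ge n^{2\varepsilon}\kappa_0$. Take $\beta=n^{2\varepsilon}/\kappa\le1/\kappa_0$ and $N=n^D$.

At $t=0$, Step 1 gives $\Phi\le Cn$ w.o.p., so $\mathbb E\Psi\le Cn^{1-D}$. By (12), this bound persists for all $t$. If $\lambda_1(Q^\circ)>n^{-\varepsilon}\kappa$, then $\Psi\ge1/2$. Since $D$ is arbitrary, a union bound over $v_0$ proves $\mathcal P(n^{-\varepsilon}\kappa,\delta)$. After $O(1/\varepsilon)$ steps we reach $\mathcal P(n^{-2/3+3\varepsilon},cn^{-\varepsilon})$.

*Step 5: conclusion.*

For each $S\in\mathcal S$, let $\Phi_S=\operatorname{tr}e^{\beta Q}$ with $\beta=n^{2/3+\varepsilon}$, and put $\Pi=\prod_S(1+\Phi_S)^{-1}$. By Step 4, the bounds (10) apply to each factor, with $N=1$. Leibniz's rule and the argument of Step 3 show that $\mathbb E\Pi$ changes by $O(n^{-1/3+C\varepsilon})$ between $t=0$ and $t=1$. For every fixed $\eta>0$,
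$$\Pr(\xi_{S,1}\le x_S-\eta\ \ \forall S)-o(1)\le\mathbb E\Pi\le\Pr(\xi_{S,1}\le x_S+\eta\ \ \forall S)+o(1).$$
The Gaussian case and the continuity of $F_1$ complete the proof. ∎

### A.5. Proof of Theorem 2

We write $H_S$ as a finite-rank perturbation of a null model, and count outliers as in Benaych-Georges and Nadakuditi (2011). The resulting equation is related to conditionally free convolution; see Cébron et al. (2022).

*Step 1: a common null model.*

Let $L_*$ be the span of all scores, and let $L$ be the span of those shared within $S$. Write $m=m_S$ and $W=W_S$. Let $P_k^*$ and $P_k^-$ project onto $V_k\cap L_*^\perp$ and $V_k\cap L^\perp$, respectively. Given the scores, $X_k$ has a density. These projections therefore have ranks $r_k-m_0$ and $r_k-m$ almost surely.

Given all scores, the $P_k^*$ are independent and invariant under rotations of $L_*^\perp$. They thus satisfy (N1) in that space. Define
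$$\xi^*_S=n^{2/3}\Big\{\lambda_1\Big(\sum_{k\in S}a_kP_k^*\Big)-e_S\Big\}\Big/\sigma_S .$$
Changing the dimension and the ranks by $O(1)$ changes $e_S$ by $O(1/n)$ and $\sigma_S$ by $o(1)$. Theorem 1 therefore gives the joint limit of the $\xi_S^*$.

Now condition only on the scores shared within $S$. Every other score enters at most one block of $S$. Hence the blocks of $S$ are independent and invariant under rotations of $L^\perp$, and the $P_k^-$, $k\in S$, satisfy (N1) there. Put $H^-=\sum_{k\in S}a_kP_k^-$ and $\lambda^-=\lambda_1(H^-)$. Since $P_k^*\preceq P_k^-$, fact (F3) gives
$$n^{2/3}(\lambda^--e_S)/\sigma_S=\xi_S^*+o_P(1). \tag{13}$$

*Step 2: the perturbation.*

Let $T_k=W^TP_kW$, which is almost surely invertible. Then $P_k=P_k^-+U_kU_k^T$, where
$$U_k=P_kWT_k^{-1/2}=WT_k^{1/2}+Y_k,\qquad Y_k^TY_k=I-T_k .$$
The columns of $Y_k$ lie in $L^\perp\cap\ker P_k^-$, a space of dimension $n-r_k$. Condition further on all the $P_k^-$ and $T_k$. By invariance, the $Y_k$ are independent, and $Y_k$ has the law of a uniform orthonormal $m$-frame in that space multiplied by $(I-T_k)^{1/2}$.

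Let $U$, $Y$ and $E$ be the horizontal concatenations of the matrices $\sqrt{a_k}\,U_k$, $\sqrt{a_k}\,Y_k$ and $\sqrt{a_k}\,T_k^{1/2}$. Then $H_S=H^-+UU^T$. For $z>\lambda^-$, let $R$ be the restriction of $(z-H^-)^{-1}$ to $L^\perp$. Since $H^-W=0$,
$$U^T(z-H^-)^{-1}U=z^{-1}E^TE+Y^TRY. \tag{14}$$

*Step 3: counting eigenvalues above $z$.*

We use two choices of $(z,g)$:

- (i) $g<\lim g_S$ is fixed and $z=z_S(g)$;
- (ii) $g=g_S$ and $z=\lambda^-+\varepsilon n^{-2/3}$, with $\varepsilon>0$ fixed.

In both cases we claim that
$$n^{-1}\operatorname{tr}R=g+o_P(1),\qquad n^{-1}\operatorname{tr}P_k^-R=g\,\theta_k(g)+o_P(1). \tag{15}$$
Case (i) is Lemma A.1. For case (ii), let $R_1$ be the matrix in case (i) at a point $g_1$. With probability tending to one, $R-R_1\succeq0$. Its normalized trace is at most $g_S-g_1+o_P(1)$ by Lemma A.4. Letting $g_1$ increase to $\lim g_S$ proves (15).

The entries of $Y^TRY$ have conditional variance at most
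$$Cn^{-2}\operatorname{tr}R^2\le Cn^{-2}\|R\|\operatorname{tr}R=O_P(n^{-1/3}).$$
Its off-diagonal blocks have conditional mean zero. By (15),
$$Y^TRY=\operatorname{diag}\big(\eta_k(I-T_k)\big)+o_P(1),\qquad\eta_k=\frac{a_kg(1-\theta_k)}{1-\gamma_k}=\frac{\theta_k-\gamma_k}{\theta_k(1-\gamma_k)}\le1-c,$$
where $\theta_k=\theta_k(g)$. Thus $I-Y^TRY\succeq cI$ with probability tending to one.

By (F2) and (14), the number of eigenvalues of $H_S$ above $z$ then equals the number of positive eigenvalues of the $m\times m$ matrix
$$\begin{aligned}E(I-Y^TRY)^{-1}E^T-zI&=\sum_{k\in S}a_kT_k\{I-\eta_k(I-T_k)\}^{-1}-z_S(g)I+o_P(1)\\&=g^{-1}\{M_S(g)-I\}+o_P(1).\end{aligned}\tag{16}$$
The last equality uses the scalar identity
$$a_kg\Big\{\frac{t}{1-\eta_k(1-t)}-\theta_k\Big\}=\frac{(\theta_k-\gamma_k)(t-\gamma_k)}{\gamma_k(1-\gamma_k)+(\theta_k-\gamma_k)(t-\gamma_k)}.$$
For $t\in[0,1]$, the last denominator is at least $\gamma_k(1-\theta_k)$. Hence $M_S(g)$ is continuous in $g$, uniformly in the $T_k$.

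*Step 4: proof of (a) and (b).*

In case (ii), the count is at most $m$. Since $\varepsilon$ is arbitrary, (13) proves (a).

Under the hypothesis of (b), the matrix (16) has exactly $\ell$ positive eigenvalues with probability tending to one. This holds in case (ii), and in case (i) when $g$ is close to $\lim g_S$. Case (i) separates the first $\ell$ eigenvalues from $e_S$. Case (ii) gives $\lambda_{\ell+1}(H_S)\le\lambda^-+o_P(n^{-2/3})$.

For the reverse inequality, let $v\in L^\perp$ be a unit leading eigenvector of $H^-$. The conditional law of $Y$ gives $\|U^Tv\|^2=\|Y^Tv\|^2=O_P(1/n)$. Let $\pi_i$ be the squared coordinates of $v$ in an eigenbasis of $H_S$, and put $\Delta_i=\lambda_i(H_S)-\lambda^-$. Since $(H_S-\lambda^-)v=UU^Tv$,
$$\sum_i\pi_i\Delta_i\ge0,\qquad\sum_i\pi_i\Delta_i^2=O_P(1/n).$$
For $i\le\ell$ we have $\Delta_i\ge c$ with probability tending to one. Hence $\sum_{i\le\ell}\pi_i(1+\Delta_i)=O_P(1/n)$, and
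$$0\le O_P(1/n)+\{1-O_P(1/n)\}\Delta_{\ell+1}.$$
Thus $\Delta_{\ell+1}\ge-O_P(1/n)$. Together with (13), this proves (b). ∎

### A.6. Proofs of Lemma 3.1 and Corollary 1

*Proof of Lemma 3.1.* For every integer $t\ge0$, the binomial theorem gives $\mathbf 1\{t\ge2\}=\sum_{u=2}^t\binom tu(-1)^u(u-1)$. Put $N(U)=\sum_{T\supset U}r(T)$. Applying the identity with $t=|S_j\cap S|$ and summing over $j$ gives
$$m_S=\sum_{U\subset S,\ |U|\ge2}(-1)^{|U|}(|U|-1)N(U).$$
The maps $r\mapsto N$ and $N\mapsto m$ are triangular with nonzero diagonals. Möbius inversion of each gives (4). ∎

*Proof of Corollary 1.* The event $\hat m_S\le m_S$ is the event $\xi_{S,m_S+1}\le q$, so Theorem 2(a) gives the first claim. Under the further assumptions, Theorem 2(b) applies to every $S$ with $\ell=m_S$. Hence $\hat m_S\ge m_S$ for all $S$ with probability tending to one, and
$$\Pr(\hat m_S=m_S\ \ \forall S)\to F_1(q)^{|\mathcal S|}=1-\alpha.$$
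By Lemma 3.1, this event is $\{\widehat{\mathfrak S}=\mathfrak S\}$. The last claim holds because the $\xi_{S,m_S+1}$ are tight, while the preceding standardized eigenvalues exceed $cn^{2/3}$ with probability tending to one. ∎

### A.7. Examples

*Example 2.1.* Setting (2) to zero gives $\theta_k(g_S)=\gamma+d$ and $1/g_S=1-2\gamma+(s-2)d$. The formulas for $e_S$ and $\sigma_S$ follow by substitution.

For the angle, note that $\lambda_1(H_S)$ is convex in the weights, with subgradient $(\|P_kv\|^2)_{k\in S}$ at a leading eigenvector $v$. By Theorem 1 it converges in probability, for all weights, to a differentiable function. Its subgradients therefore converge as well. At unit weights, symmetry and homogeneity give $\partial e_S/\partial a_k=e_S/s$.

*Example 4.1.* Choose $W_S$ with columns $n^{-1/2}w_j+o_P(1)$. If $k\notin S_j$, then $w_j$ is independent of $P_k$ and of the other scores, so row $j$ of $B_k$ is $o_P(1)$. The remaining principal submatrix of $B_k$ is at least $\{\tau+o_P(1)\}I$, where $\tau=(t-\gamma)/\sqrt{\gamma(1-\gamma)}$.

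Each score shared within $S$ enters at least two of its blocks. With $b=(|S|-1)^{-1/2}$, it follows that
$$M_S\succeq\Big\{\frac{2b\tau}{1+b\tau}+o_P(1)\Big\}I.$$
The stated condition on $t$ gives $b\tau>1$ for every $S$, so the constant on the right exceeds one. ∎
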